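\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\divisor}{div}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\CC{\mathbb{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\rH{\mathrm{H}}

\title{Smoothing Gorenstein toric Fano \mbox{$3$-folds} by factoring the boundary}
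\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corti, Hacking and Petracci that
admissible Minkowski decomposition data deform a Gorenstein toric Fano
\mbox{$3$-fold} to a Fano \mbox{$3$-fold} with ordinary double points. We also
recover their formulas for the number of double points and for the homology
classes of the curves above them.

Every Minkowski summand gives factorisations of the local equation of the
toric boundary into sections of line bundles on a partial resolution. The
factors lift to any one-parameter deformation, and two of them must vanish on
each contracted curve. This is enough to find all such curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The results and their context}

We reprove the two main results of Corti, Hacking and Petracci~\cite{CHP}. The
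first, Theorem~\ref{thm:main}, deforms a Gorenstein toric Fano
\mbox{$3$-fold} $X$ to a nodal one, given suitable Minkowski decompositions of
the facets of its polytope. The second, Theorem~\ref{thm:nodes}, counts the
nodes and gives the classes of the curves over them in a small resolution;
Theorem~\ref{thm:disc} also says where the nodes are.

As in~\cite{CHP}, we deform a toric partial resolution $Y\to X$ and then blow
down. The difficulty is to show that the result has no unexpected
singularities near the torus-fixed points of $X$. In~\cite{CHP} this takes two
stages. First, the homogeneous deformations of Altmann, Mavlyutov and
Petracci~\cite{Alt,Mav,Pet} are globalised, resolved simultaneously, and
placed inside the versal family by means of equivariant deformation theory and
Artin approximation. Second, the versal family is modified by a sequence of
flops of four types. These are constructed with the minimal model program and
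analysed with versal families, some of infinite dimension. Here both stages
are replaced by a computation of degrees of line bundles on a contracted
curve, Proposition~\ref{pro:vertex}, which rests on three elementary toric
lemmas.

\begin{rem}
The formulas of Theorem~\ref{thm:nodes} were first recorded, as conjectures of
Corti, Hacking and Petracci, in~\cite{CCdS}, where they are used to compute
Betti numbers. For smoothings of more general affine Gorenstein toric
\mbox{$3$-folds} see~\cite{CFP,Fil,Grae}; for a related problem on Calabi--Yau
hypersurfaces see~\cite{Wue}. Our proofs do not depend on these papers or on
any result of~\cite{CHP}.
\end{rem}

\subsection{Plan of the Introduction}

The statements are in \S~\ref{sec:statement} and \S~\ref{sec:count}. The method
and its sources are described in \S~\ref{sec:ideas}. A guide to the remaining
sections and our conventions follow in \S~\ref{sec:guide} and
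\S~\ref{sec:notation}.

\subsection{Smoothing from Minkowski data}
\label{sec:statement}

The definitions below are those of~\cite{CHP}.

\begin{dfn}
\label{dfn:arrangement}
An \emph{A-triangle} is either a lattice segment of length $1$, or a lattice
triangle which in suitable integral affine coordinates has vertices $(0,0)$,
$(\ell,0)$, $(0,1)$ with $\ell\geq1$. It has just one triangulation having all
its lattice points as vertices. A Minkowski decomposition $F=F_1+\dots+F_r$ of
a lattice polygon is \emph{admissible} if all the $F_i$ are A-triangles.

A \emph{dual tropical arrangement} consists of a plane tropical curve
$\Lambda_i$ dual to the triangulation of $F_i$, for each $i$. Thus $\Lambda_i$
is the corner locus of a function
\[
\min_{\nu\in F_i\cap\ZZ^2}\bigl(c_{i,\nu}+\langle\,\cdot\,,\nu\rangle\bigr)
\]
The curves are required to be in general position: they meet two at a time,
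transversely, and away from their vertices.

The union of the $\Lambda_i$ is dual to the \emph{induced subdivision} of $F$.
This has a unimodular triangle for each vertex of a $\Lambda_i$, and a
parallelogram with sides of length $1$ for each crossing. Every unit segment
of an edge $e$ of $F$ is dual to a leg of one of the curves. We write $L^F_i$
for the set of unit segments of $e$ dual to legs of $\Lambda_i$.
\end{dfn}

\begin{dfn}
Let $P$ be a reflexive polytope of dimension $3$. For an edge $e$, let $\ell_e$
be its lattice length and $k_e$ that of the dual edge of the polar polytope.
\emph{Admissible Minkowski decomposition data (amd)} assign to each facet of
$P$ an admissible decomposition and a dual tropical arrangement, subject to the
\emph{matching condition}: if two facets $F,G$ meet in an edge $e$ with
$k_e=1$, then $|L^F_a\cap L^G_b|\leq 1$ for all $a,b$.
\end{dfn}

Let $X$ be the toric Fano \mbox{$3$-fold} of the spanning fan of $P$. The cones
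over the induced subdivisions define a proper crepant toric morphism
$\pi\colon Y\to X$. Let $E\in|{-K_Y}|$ be the toric boundary of $Y$. The affine
chart of $Y$ belonging to a triangle is $\CC^3$, with $E=(x_1x_2x_3=0)$. The
chart belonging to a parallelogram of area $a$ is
\begin{equation}
\label{eq:qODP}
U=Z/\mu_a \qquad Z=(x_1x_2=x_3x_4)\subset\CC^4 \qquad E=(x_1x_2=0)
\end{equation}
where $\mu_a$ has weights $(1,-1,b,-b)$ with $b$ prime to $a$, and so acts
freely outside the origin. Here $Z$ is the toric variety of the same cone, in
the lattice spanned by the four vertices. The singularity of $Z$ is the
ordinary double point (ODP), and that of $U$ is called a \emph{qODP}. Using
$[Z/\mu_a]$ in place of $U$ turns $Y$ into a \emph{qODP stack}.

\begin{thm}[{\cite[Theorem~1.17]{CHP}}]
\label{thm:main}
Fix amd for $P$, and let $\pi\colon Y\to X$ be as above.
\begin{enumerate}[(1)]
\item The qODP stack pair $(Y,E)$ has unobstructed deformations and can be
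  smoothed.
\item A general smoothing $\cY_t$ of $Y$ is a weak Fano \mbox{$3$-fold}. The
  exceptional locus of
  \[
  \pi_t\colon\cY_t\to\cX_t=\Proj\bigoplus_{n\geq0}\rH^0(\cY_t,-nK_{\cY_t})
  \]
  is a finite disjoint union of smooth rational curves, each with normal
  bundle $\cO(-1)\oplus\cO(-1)$.
\item The variety $\cX_t$ is a deformation of $X$. It is a Fano
  \mbox{$3$-fold} whose singular points are ODPs.
\end{enumerate}
\end{thm}

\begin{rem}
``General'' means outside a proper closed analytic subset of the Kuranishi
space. Since $Y$ need not be projective, we work with compact complex spaces,
and ``weak Fano'' means that $-K$ is nef and big. A Fano \mbox{$3$-fold} with
ODPs can be smoothed~\cite[Theorem~11]{Nam}, so the theorem implies that $X$
can be smoothed too.
\end{rem}

\subsection{The nodes and the curves above them}
\label{sec:count}

Let $e$ be an edge of $P$. Number its lattice points $0,\dots,\ell_e$ in order,
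and let $E^e_0,\dots,E^e_{\ell_e}\subset Y$ be their divisors. Give the number
$j$ to the unit segment $[j-1,j]$. Let $\Gamma^e\cong\PP^1$ be the invariant
curve of $X$ belonging to $e$; it has anticanonical degree $k_e$. Each of the
curves $\Delta^e_j=E^e_{j-1}\cap E^e_j$ maps isomorphically to $\Gamma^e$. For
$0<n<\ell_e$, let $C^e_n$ be a general fibre of $E^e_n\to\Gamma^e$.

The facets $F,G$ containing $e$ give two partitions $\{L^F_a\}$ and $\{L^G_b\}$
of $\{1,\dots,\ell_e\}$. Let $\varepsilon^e_{jk}\in\{0,1,2\}$ be the number of
these partitions in which $j$ and $k$ lie in the same part. The matching
condition says precisely that $\varepsilon^e_{jk}\leq k_e$ whenever $j\neq k$.

\begin{thm}[{\cite[Theorems~1.20 and~7.2]{CHP}}]
\label{thm:nodes}
In Theorem~\ref{thm:main} we have $\rH_2(\cY_t;\QQ)=\rH_2(Y;\QQ)$. Each edge $e$
and each pair $1\leq j<k\leq\ell_e$ contribute $k_e-\varepsilon^e_{jk}$
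exceptional curves of $\pi_t$, of class\footnote{The sum runs over the surfaces
lying between $\Delta^e_j$ and $\Delta^e_k$, as in~\cite{CCdS}.
In~\cite[Theorem~7.2]{CHP} its index is shifted by one.}
$C^e_j+\dots+C^e_{k-1}$, and there are no others. In particular the number of
ODPs of $\cX_t$ is
\[
\sum_e\left(k_e\binom{\ell_e}{2}-\sum_a\binom{|L^F_a|}{2}
-\sum_b\binom{|L^G_b|}{2}\right)
\]
\end{thm}

\subsection{The idea of the proof}
\label{sec:ideas}

Over the affine chart of a facet $F$, the boundary $E$ is cut out by one
character $z$. The components of $E$ correspond to the regions of the tropical
arrangement. Grouping them according to the regions of a single curve
$\Lambda_i$ writes $z$ as a product of sections of line bundles. For the
groupings that we use, these bundles have no $\rH^1$, so the factors lift to a
deformation with parameter $t$. The product of the lifts is $\tilde z-tf$,
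where $\tilde z$ is the equation of the deformed boundary. The restriction of
$f$ to an invariant curve is a component of the Kodaira--Spencer class.

Now let $C$ be a curve contracted by $\pi_t$. A lifted factor of negative degree
on $C$ vanishes on $C$, and there are at least two such factors. Over a
$1$-stratum of $X$, this forces two components of the Kodaira--Spencer class to
take the same value, which gives the expected nodes. Over a $0$-stratum, all
the vanishing factors must come from one Minkowski summand. Comparing two
factorisations from that summand then shows that a factor from some other
summand vanishes as well, so $C$ cannot exist.

Several ingredients are borrowed. The plan of deforming $(Y,E)$ and blowing
down, and the description of the first-order deformations, come
from~\cite[\S~3]{CHP}; we rederive them from local equations. Our factors are
closely related to the Cox coordinates of the Cayley cones used
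in~\cite{Alt,Mav,Pet}. Step~1 of Proposition~\ref{pro:vertex} adapts an
observation made for Altmann's family in the proof
of~\cite[Proposition~2.5]{CHP}. Equation~\eqref{eq:An} is a form of the
classical simultaneous resolution of type~A, for which see~\cite{KM}. What we
add is the lifting of the factors to an arbitrary deformation, and its use at
the $0$-strata.

\subsection{Guide to the paper}
\label{sec:guide}

Section~\ref{sec:factors} constructs the factors. Section~\ref{sec:def}, which
is independent of it, treats deformations of $(Y,E)$ and proves
Theorem~\ref{thm:main}(1). Section~\ref{sec:curves} combines the two to find
the contracted curves. Section~\ref{sec:proof} deduces the theorems.

\subsection{Notation and conventions}
\label{sec:notation}

We work over $\CC$. Line bundles and Cartier divisors on $Y$ are always taken
on the qODP stack. The cohomology of such a bundle is that of the corresponding
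divisorial sheaf on the variety. Families over discs and balls are complex
analytic, and we shrink their bases freely.

\medskip
\begin{tabular}{ll}
$M$, $\chi^m$ & the character lattice, and the character of $m\in M$\\
$X_F$, $X_e$ & the affine charts of $X$ of a facet $F$ and of an edge $e$\\
$Y_F$, $Y_e$ & their preimages in $Y$\\
$x^F$ & the torus-fixed point of $X_F$\\
$z$ & the character $\chi^m$ with $m=1$ on $F$; it is an equation of $E$ in $Y_F$\\
$w$ & the character $\chi^m$ with $m$ the lattice height in $F$ above an edge $e$
\end{tabular}
\medskip

\noindent The function $w$ restricts to a coordinate on $\Gamma^e\cap X_F\cong\CC$
with origin $x^F$. Over $X_F$ we trivialise $\cO(E)$ by $1/z$. Sections of
$\cO(E)$ on $\Delta^e_j\cong\Gamma^e$ then become polynomials in $w$ of degree at
most $k_e$.

\section{Factoring the boundary}
\label{sec:factors}

\subsection{Statement of purpose}

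Fix a facet $F=F_1+\dots+F_r$. We attach divisors on $Y_F$ to the lattice points
of the summands, prove a vanishing theorem for them, and express characters in
terms of their equations. We identify the lattice in the plane of $F$ with
$\ZZ^2$. As $P$ is reflexive, $M$ is then the group of integral affine functions
on $\ZZ^2$.

\subsection{The divisors of a summand}

A vertex $\rho$ of the induced subdivision corresponds to a component $E_\rho$ of
$E$, and also to a region of the complement of $\bigcup\Lambda_i$. For each $i$,
this region lies in a region of the complement of $\Lambda_i$, which is labelled
by a lattice point $\rho_i\in F_i$. We have $\rho=\sum\rho_i$, and along an edge
of the subdivision exactly one of the $\rho_i$ changes. For a set $A$ of lattice
points of $F_i$ put
\[
D_{i,A}=\sum_{\rho_i\in A}E_\rho
\]
and write $D_{i,\nu}$ when $A=\{\nu\}$. For $m\in M$, let $F^m$ and $F_i^m$ be the
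faces of $F$ and $F_i$ on which the linear part of $m$ is least.

\begin{lem}
\label{lem:divisors}
\begin{enumerate}[(1)]
\item The divisors $D_{i,\nu}$ are Cartier, and some integral combination of
  them is ample on $Y_F$.
\item Let $m_1,\dots,m_r$ be integral affine functions with the same linear part
  as $m\in M$, whose constant terms add up to that of $m$. Then
  \begin{equation}
  \label{eq:principal}
  \divisor\chi^m=\sum_{i,\nu}m_i(\nu)D_{i,\nu}
  \end{equation}
\item The map $\rho\mapsto\rho_i$ sends the vertices lying in $F^m$ onto the
  lattice points of $F^m_i$. It is monotone on $F^m$ if $F^m$ is an edge.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An invariant divisor is Cartier on the stack when its coefficients are given
by an affine function on each parallelogram. On a parallelogram, $\rho_i$ is
constant along each of two opposite sides, so this holds for $D_{i,\nu}$. After
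perturbing and rescaling we may assume that the $c_{i,\nu}$ of
Definition~\ref{dfn:arrangement} are integers. By tropical duality,
$\rho\mapsto\sum_ic_{i,\rho_i}$ extends to a convex function on $F$ whose domains
of linearity are the cells. Hence $\sum c_{i,\nu}D_{i,\nu}$ is ample.

(2) This is the identity $m(\rho)=\sum m_i(\rho_i)$.

(3) If $F^m=F$, use the fact that every lattice point of $F_i$ labels a region.
In general $\rho\in F^m$ if and only if $\rho_i\in F_i^m$ for all $i$, which
settles the case of a vertex. As $\rho$ runs along an edge $F^m$, each $\rho_i$
either stays put or takes the same unit step as $\rho$. By the case of a vertex,
it goes from one end of $F_i^m$ to the other.
\end{proof}

\begin{lem}
\label{lem:vanishing}
If $A$ is the set of lattice points of $F_i$ in a half-plane, then
$\rH^1(Y_F,\cO(D_{i,A}))=(0)$.
\end{lem}

\begin{proof}
Write $D_{i,A}=\sum a_\rho E_\rho$, so that $a_\rho\in\{0,1\}$. Fix $m\in M$ and let
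$V=\{\rho\mid m(\rho)+a_\rho<0\}$. By~\cite[Theorem~9.1.3]{CLS}, the part of
$\rH^1$ of weight $m$ is the reduced $\rH^0$ of the union, over all cells, of the
convex hulls of their vertices in $V$. So it suffices to join any two elements
of $V$ by a path of edges with vertices in $V$.

If $\rho\in V$ is not in $F^m$, some edge leads from $\rho$ to a vertex $\rho'$
with $m(\rho')\leq m(\rho)-1$, and then $\rho'\in V$. We may therefore assume that
both elements lie in $F^m$. As $m$ is constant on $F^m$, the set $V\cap F^m$
consists either of all the vertices in $F^m$, in which case we are done, or of
those with $\rho_i\notin A$.

Consider the second case. If $F^m$ is a vertex or an edge, then $V\cap F^m$ is an
interval by Lemma~\ref{lem:divisors}(3). Suppose that $F^m=F$. The lattice points
of $F_i$ outside $A$ are connected in its triangulation: in the coordinates of
Definition~\ref{dfn:arrangement}, either they form an interval on a line, or
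they include $(0,1)$, which is adjacent to all other points. So the regions of
$\Lambda_i$ that they label, with the open edges separating them, form a
connected open set. A general path in this set is dual to a path of edges with
vertices in $V$.
\end{proof}

\subsection{The factors}

\begin{nota}
\label{nota:factors}
In the coordinates of Definition~\ref{dfn:arrangement}, call the segment from
$(0,0)$ to $(\ell_i,0)$ the \emph{base} of $F_i$, and $(0,1)$ its \emph{apex}. If
$F_i$ is a segment, it is its own base, $\ell_i=1$, and there is no apex. Number
the points of the base $0,\dots,\ell_i$. For $1\leq k\leq\ell_i$, let $u_i$,
$p_{ik}$, $q_{ik}$ be sections of line bundles whose divisors are $D_{i,A}$ for
\[
A=\{\text{apex}\}\qquad A=\{0,\dots,k-1\}\qquad A=\{k,\dots,\ell_i\}
\]
respectively, with $u_i=1$ if there is no apex. We call these sections the
\emph{factors} of $F_i$. Lemma~\ref{lem:vanishing} applies to all of them, and
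their divisors generate the same group as the $D_{i,\nu}$. The three divisors
add up to $E$, so we can take the third bundle to be dual to the product of the
first two, in such a way that
\begin{equation}
\label{eq:factor}
z=u_i\,p_{ik}\,q_{ik}
\end{equation}
A \emph{monomial} is a section which equals a product of factors under some
isomorphism of line bundles.
\end{nota}

\begin{lem}
\label{lem:monomials}
Suppose that $F_1$ has an apex, and let $e$ be the edge of $F$ with the same inner
normal as the base of $F_1$. Fix $1\leq j,k\leq\ell_1$. The $\cO(X_F)$-module of
sections of the dual of the bundle of $u_1$ is generated by $h=w/u_1$ and finitely
many sections $h_\alpha$, where:
\begin{enumerate}[(a)]
\item $h$ is a monomial in the factors of $F_2,\dots,F_r$;
\item each $h_\alpha$ is a monomial involving $p_{1j}$ or $q_{1k}$, and the
  function $u_1h_\alpha$ vanishes on $\Gamma^e$.
\end{enumerate}
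\end{lem}

\begin{proof}
If an integral affine function $m_i$ is nonnegative on $F_i$, then
$\sum_\nu m_i(\nu)D_{i,\nu}$ is the divisor of
\begin{equation}
\label{eq:monomial}
u_i^{a}\,(p_{i1}\cdots p_{i\ell_i})^{b}\,(q_{i1}\cdots q_{i\ell_i})^{b'}\,
(p_{in}q_{in})^{c}
\end{equation}
Here $a$ is the value of $m_i$ at the apex and $c$ is its minimum on the base. The
slope along the base is $b'-b$, with $\min(b,b')=0$, and $n$ is any index.

The module is finitely generated, and it is spanned by the $\chi^m/u_1$ with
$\divisor\chi^m\geq\divisor u_1$. Given such an $m$, choose the $m_i$
in~\eqref{eq:principal} so that $\min_{F_i}m_i=0$ for $i\neq1$. Then
$\min_{F_1}m_1=\min_Fm\geq0$. Moreover $m_1\geq1$ at the apex: otherwise
Lemma~\ref{lem:divisors}(3) gives a vertex $\rho$ with $m(\rho)=0$ and $\rho_1$ the
apex, which contradicts $\divisor\chi^m\geq\divisor u_1$. Hence $\chi^m/u_1$ is a
monomial, by~\eqref{eq:principal} and~\eqref{eq:monomial}.

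If $m_1$ is not identically zero on the base, then~\eqref{eq:monomial}, with $i=1$
and $n=j$, involves $p_{1j}$ or $q_{1k}$. Also $m$ is not identically zero on $e$,
so $\chi^m$ vanishes on $\Gamma^e$. If $m_1$ is zero on the base, then $\chi^m$ is a
positive power of $w$, and $\chi^m/u_1$ is a multiple of $h$. For $w$ itself,
$m_1=1$ at the apex, because the apex has height $1$ above the base. So $F_1$
contributes exactly $u_1$ to $w$, which proves~(a).
\end{proof}

\section{Deformations of \texorpdfstring{$(Y,E)$}{(Y,E)}}
\label{sec:def}

\subsection{Statement of purpose}

We compute the first-order deformations of $(Y,E)$, prove
Theorem~\ref{thm:main}(1), and blow down deformations of $Y$. The results are
essentially those of~\cite[\S~3]{CHP}. We use the existence of miniversal analytic
deformations for compact complex spaces~\cite{Dou,Gra74} and for isolated
singularities~\cite{Gra72}. By GAGA, infinitesimal deformations of $Y$ may be
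computed algebraically.

\subsection{Local deformations}

The stack and the variety have the same deformations, by an argument going back to
Schlessinger~\cite{Sch}. Let $U_R$ be a deformation of the chart~\eqref{eq:qODP}
over an Artin ring $R$. The \'etale cover $Z\smallsetminus0\to U\smallsetminus0$
extends uniquely over $U_R\smallsetminus0$. Since $Z$ has depth $3$ at the origin,
$\rH^1(Z\smallsetminus0,\cO)=(0)$. Hence the global functions on the extended cover
define a flat $\mu_a$-equivariant deformation of $Z$, with quotient $U_R$. This
construction is inverse to taking the quotient. On either side, a deformation of
$E$ is given by an invariant lift of $z$, up to a unit.

It follows that the deformations over $R$ of the two kinds of chart, with boundary
$(\tilde z=0)$, are
\begin{gather}
\tilde z=x_1x_2x_3+f \label{eq:local3}\\
\tilde z=x_1x_2+f=x_3x_4+f' \label{eq:local4}
\end{gather}
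Here $f,f'$ are arbitrary polynomials with coefficients in the maximal ideal of $R$,
invariant under $\mu_a$ in the second case. Lifting the coefficients shows that
these deformations are unobstructed.

It also follows that $(x_1x_2-x_3x_4=c)/\mu_a$, with parameter $c$, is the
miniversal deformation of a qODP. Every analytic deformation of $Y$ is locally
pulled back from this family near a qODP, and so it too has the structure of a
stack. The fibres with $c\neq0$ are smooth and have trivial stabilisers.

\subsection{The Kodaira--Spencer class}

Let $\cT^1$ be the sheaf of first-order deformations of the pair. Near a point of a
$1$-dimensional orbit, write an equation of $E$ as $z=pq$, where $p$ and $q$ define
its two branches. Given a deformation over $\CC[t]/(t^2)$, lift $p$ and $q$ and write
\begin{equation}
\label{eq:KS}
\tilde z=\tilde p\tilde q+tf
\end{equation}
Other lifts change $f$ by an element of $(p,q)$. Multiplying by units does not change
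$f/z$. So $f/z$ restricts to a well-defined section of $\cO(E)$ on the orbit;
compare~\cite{Fri}.

Let $\Delta'$ be the curve obtained from the disjoint union of the invariant curves
of $Y$ as follows. At a smooth fixed point, glue the three branches as coordinate
axes. At a qODP, glue the $x_1$-axis to the $x_2$-axis, and separately the $x_3$-axis
to the $x_4$-axis. Each of these two pairs corresponds to a pair of opposite sides of
the parallelogram, that is, to one of the two tropical curves at the crossing.

To first order, changes of coordinates and of the equation $\tilde z$ alter $f$
in~\eqref{eq:local3} exactly by the ideal $(x_1x_2,x_2x_3,x_1x_3)$. They alter $(f,f')$
in~\eqref{eq:local4} exactly by the invariant part of $(x_1,x_2)\oplus(x_3,x_4)$. In both
cases the quotient is the ring of functions on $\Delta'$, and along the orbits this
identification is the one given by~\eqref{eq:KS}. Therefore $\cT^1$ is the direct
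image of $\cO_{\Delta'}(E)$.

\begin{pro}
\label{pro:T1}
The pair $(Y,E)$ is unobstructed, and its space of first-order deformations is
$\rH^0(Y,\cT^1)$. An element $s$ of this space consists of an arbitrary constant
$\lambda_{F,i}$ for each summand of each facet, and of arbitrary constants $c^e_{j,n}$
for each $e$, each $1\leq j\leq\ell_e$ and each $0<n<k_e$. For $j\in L^F_a\cap L^G_b$, the
restriction of $s$ to $\Delta^e_j$ is
\begin{equation}
\label{eq:sj}
s^e_j=\lambda_{F,a}+c^e_{j,1}w+\dots+c^e_{j,k_e-1}w^{k_e-1}+\lambda_{G,b}w^{k_e}
\end{equation}
\end{pro}

\begin{proof}
The part of $\Delta'$ over $x^F$ has one connected component $\Delta_{F,i}$ for each
$\Lambda_i$. As $\Lambda_i$ is a tree, $\Delta_{F,i}$ is a point or a curve of arithmetic
genus $0$. The bundle $\cO(E)$ is trivial on it. The other components of $\Delta'$ are
the $\Delta^e_j$, each attached at its two fixed points. This gives an exact sequence
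\[
(0)\to\bigoplus_{e,j}\cO_{\Delta^e_j}(k_e-2)\to\cT^1\to
\bigoplus_{F,i}\cO_{\Delta_{F,i}}\to(0)
\]
Since $k_e\geq1$, neither outer term has $\rH^1$. We obtain the description of the
sections, and $\rH^1(Y,\cT^1)=(0)$.

The sheaf of infinitesimal automorphisms is $T_Y(-\log E)\cong\cO_Y^{\oplus3}$, which has
no higher cohomology. Now apply the usual patching argument, as
in~\cite[Theorem~10.2]{Har}. Given a deformation and a small extension of its base, lift
it on each chart. Since $\rH^1(\cT^1)=(0)$, the lifts can be chosen isomorphic on
overlaps. Since $\rH^2(\cO_Y)=(0)$, the isomorphisms can be chosen to satisfy the cocycle
condition. So the pair is unobstructed. In the same way, the vanishing of $\rH^1(\cO_Y)$
and $\rH^2(\cO_Y)$ identifies first-order deformations with sections of $\cT^1$.
\end{proof}

\begin{dfn}
\label{dfn:generic}
We call $s$ \emph{generic} if:
\begin{enumerate}[(G1)]
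\item for each facet $F$, the $\lambda_{F,i}$ are distinct;
\item for each $e$ and $j\neq k$, the section $s^e_j-s^e_k$ is nonzero and its zeros on
  $\Gamma^e$ are simple;
\item for each $e$, no three of the $s^e_j$ agree at a point of $\Gm\subset\Gamma^e$.
\end{enumerate}
\end{dfn}

\begin{lem}
\label{lem:generic}
The classes in some dense Zariski open subset of $\rH^0(Y,\cT^1)$ are generic. If $s$ is
generic, then $s^e_j-s^e_k$ has exactly $k_e-\varepsilon^e_{jk}$ zeros in $\Gm$.
\end{lem}

\begin{proof}
Condition (G1) clearly holds in general. By~\eqref{eq:sj}, the difference $s^e_j-s^e_k$
runs through all sections of $\cO_{\PP^1}(k_e)$ that vanish at $\varepsilon^e_{jk}$
specified fixed points. The matching condition $\varepsilon^e_{jk}\leq k_e$ therefore
gives (G2). Under (G1) the difference vanishes at no other fixed point, and the last
assertion follows.

For (G3), fix three indices. Suppose that $k_e\geq2$, or that the indices lie in three
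different parts $L^F_a$. Then the three values at any $x\in\Gm$ are independent linear
functions of $s$. They agree on a subspace of codimension $2$, and $x$ moves in a curve,
so a general $s$ avoids all these subspaces. In the remaining case $k_e=1$ and two of the
indices lie in the same part. By (G2), the corresponding difference vanishes only at $x^F$.
\end{proof}

\begin{pro}
\label{pro:smoothing}
The Kuranishi space $B$ of $Y$ is smooth. Every $s\in\rH^0(Y,\cT^1)$ is the
Kodaira--Spencer class of a deformation $(\cY,\cE)\to\DD$ over a disc. If $s$ satisfies
\textup{(G1)}, then $\cY_t$ is smooth for small $t\neq0$. Finally, the pair $(Y,E)$ can be
smoothed.
\end{pro}

\begin{proof}
The bundle $-K_Y$ is nef on a complete toric variety, so it is generated by its sections
and has no higher cohomology. Its sections therefore extend over any deformation of $Y$,
and any extension over a closed subspace of the base extends further. In particular $E$
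extends to every infinitesimal deformation of $Y$, so $B$ is smooth by
Proposition~\ref{pro:T1}.

Given $s$, choose a map $\DD\to B$ inducing the underlying first-order deformation of $Y$.
The first-order deformation of $E$ is anticanonical, since $\rH^1(\cO_Y)=(0)$, and so it
extends over $\DD$. At the qODP where $\Lambda_i$ crosses $\Lambda_{i'}$, the family is
$(x_1x_2-x_3x_4=c(t))/\mu_a$. By~\eqref{eq:local4}, $c'(0)\neq0$ if and only if
$\lambda_{F,i}\neq\lambda_{F,i'}$. Thus (G1) makes $\cY_t$ smooth.

For such a family, consider the vector bundle over $\DD$ with fibres
$\rH^0(\cY_t,-K_{\cY_t})$. Near the point corresponding to $E$, its total space is the base
of a deformation of $(Y,E)$. The systems $|{-K_{\cY_t}}|$ have no base points. By Bertini,
a general arc through that point smooths both $Y$ and $E$.
\end{proof}

\subsection{The blow-down}

The next lemma is standard; compare~\cite[Theorem~1.4]{Wah}.

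\begin{lem}
\label{lem:blowdown}
Let $\cY\to S$ be a deformation of $Y$ over a small ball. There are a flat deformation
$\cX\to S$ of $X$ and a proper morphism $\Pi\colon\cY\to\cX$ over $S$ extending $\pi$, with
$\Pi_\star\cO_\cY=\cO_\cX$ and $R^i\Pi_\star\cO_\cY=(0)$ for $i>0$. Each $\cX_t$ is a normal
Gorenstein Fano \mbox{$3$-fold}. The map $\pi_t\colon\cY_t\to\cX_t$ is bimeromorphic and
crepant, and it is the morphism to $\Proj$ of the anticanonical ring.
\end{lem}

\begin{proof}
The extended anticanonical sections define $\phi\colon\cY\to\PP^N\times S$. Let $\Pi$ be its
Stein factorisation. Over $0$, the map $\phi$ is $\pi$ followed by a finite morphism, and
$R^i\pi_\star\cO_Y=(0)$ for $i>0$ because $\pi$ is proper, birational and toric. Nakayama's
lemma, applied to one coordinate of $S$ at a time, gives $R^i\phi_\star\cO_\cY=(0)$ for $i>0$.
Hence $R^i\Pi_\star\cO_\cY=(0)$. Pushing forward the Koszul resolution of $\cO_{\cY_t}$ now
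shows that $\cX$ is flat over $S$ and that $\pi_{t\star}\cO_{\cY_t}=\cO_{\cX_t}$.

Thus $\cX_0=X$, each $\cX_t$ is a normal \mbox{$3$-fold}, and $\pi_t$ is bimeromorphic. By
construction $-K_{\cY_t}$ is the pull-back of an ample line bundle on $\cX_t$. This bundle
must be $-K_{\cX_t}$, and the rest follows from the projection formula.
\end{proof}

\section{The contracted curves}
\label{sec:curves}

\subsection{Statement of purpose}

We find the singular points of $\cX_t$ near each point $x\in X$, for a deformation over a
disc. The $1$-strata are treated in Proposition~\ref{pro:edge} and the $0$-strata in
Proposition~\ref{pro:vertex}.

\begin{setup}
\label{setup}
Let $(\cY,\cE)\to\DD$ be a deformation of $(Y,E)$ with generic Kodaira--Spencer class $s$,
and let $\Pi\colon\cY\to\cX$ be its blow-down. ``Near $x$'' means over a sufficiently small
neighbourhood of $x$ in $\cX$. A \emph{contracted curve} is an irreducible compact curve in
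a fibre of $\pi_t$, for some $t\neq0$.
\end{setup}

\subsection{Lifting sections}

\begin{lem}
\label{lem:lift}
Let $L$ be a line bundle on a neighbourhood of $\pi^{-1}(x)$ in $Y$. The following hold near $x$.
\begin{enumerate}[(1)]
\item $L$ extends to a line bundle $\cL$ on the stack $\cY$.
\item If $(R^1\pi_\star L)_x=(0)$, then every section of $L$ lifts to $\cL$. In particular,
  isomorphisms of line bundles lift to isomorphisms of their extensions.
\item If $L$ is ample, then $\cL$ has positive degree on every contracted curve.
\item For $t\neq0$, every singular point of $\cX_t$ is the image of a contracted curve.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near a qODP, $L$ is given by a character of $\mu_a$, so it extends there. Cover
$\pi^{-1}(x)$ by small open sets, with each qODP in only one of them. Extend $L$ on each set
and lift the transition maps. The cocycle condition fails by $\exp(t\beta)$, where $\beta$ is
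a $2$-cocycle with values in $\cO_\cY$. Since $R^2\Pi_\star\cO_\cY=(0)$, after refining the
cover $\beta$ is a coboundary, and we can correct the transition maps.

(2) Push forward the sequence $(0)\to\cL\xrightarrow{t}\cL\to L\to(0)$. Multiplication by $t$ is
surjective on $(R^1\Pi_\star\cL)_x$, so this module is zero by Nakayama's lemma. Hence sections
lift. For isomorphisms, apply this to an extension of the trivial bundle.

(3) A power of $\cL$ descends to the coarse space. For a proper holomorphic map, a line bundle
that is ample on one fibre is relatively ample over a neighbourhood~\cite[\S~1]{Nak}.

(4) By Lemma~\ref{lem:divisors}(1) and the fact just quoted, $\Pi$ is projective near $x$. So a
fibre containing no curve is finite, and $\pi_t$ is an isomorphism near that fibre. Now recall
that $\cY_t$ is smooth.
\end{proof}

We record two consequences. First, $\cO(\cE)$ is trivial near $x$, so $\cE$ has an equation
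$\tilde z\in\cO_{\cX,x}$ lifting $z$.

Second, let $C$ be a contracted curve near $x$. For an invariant Cartier divisor $D$, let $d(D)$
be the degree on $C$ of the extension of $\cO(D)$. For a section $p$ we put $d(p)=d(\divisor p)$.
The group of these divisors is finitely generated, so one neighbourhood of $x$ serves for all $D$
and all $C$. The function $d$ is additive, zero on principal divisors, and positive on ample
divisors. If $d(p)<0$, then a lift $\tilde p$ of $p$ vanishes identically on $C$. If $\tilde p$ has no
zero on $C$, then $d(p)=0$.

\subsection{Near a \texorpdfstring{$1$}{1}-stratum}

\begin{pro}
\label{pro:edge}
Let $x\in\Gm\subset\Gamma^e$. For small $t\neq0$, the fibre $\cX_t$ has one ODP for each pair $j<k$
with $s^e_j(x)=s^e_k(x)$, and no other singular point near $x$. This ODP tends to $x$ as $t\to0$. The
fibre of $\pi_t$ over it is a smooth rational curve with normal bundle $\cO(-1)\oplus\cO(-1)$,
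homologous in $\cY$ to $C^e_j+\dots+C^e_{k-1}$.
\end{pro}

\begin{proof}
We drop $e$ from the notation, and choose a facet $F$ containing $e$. Then
\[
X_e=(\xi\eta=z^\ell)\subset\CC^3_{\xi,\eta,z}\times\CC^\times_w
\]
and $Y_e$ is the product of $\Gm$ with the minimal resolution of the surface singularity. On $Y_e$
write $z=p_kq_k$ for $1\leq k\leq\ell$, where $p_k$ and $q_k$ are sections of dual line bundles with
divisors $E_0+\dots+E_{k-1}$ and $E_k+\dots+E_\ell$. We may take $\xi=\prod p_k$ and $\eta=\prod q_k$.

These sections lift. Indeed, if $k\in L^F_i$, then along the $k$th unit segment $\rho_i$ moves from
one lattice point of $F_i$ to another. Separate these two points by a line containing no lattice
point of $F_i$. By Lemma~\ref{lem:divisors}(3), the divisors $D_{i,A}$ of the two half-planes restrict
on $Y_e$ to $\divisor p_k$ and $\divisor q_k$. So Lemmas~\ref{lem:vanishing} and~\ref{lem:lift} apply.
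Choose lifts and put
\[
\zeta_k=\tilde p_k\tilde q_k=\tilde z-tf_k\qquad\text{with}\quad f_k\in\cO_{\cX,x}
\]
By~\eqref{eq:KS} along $\Delta_k$, we have $f_k|_\Gamma=s_k$.

Lift the trivialisation of the product of the bundles of the $p_k$. Then $\tilde\xi=\prod\tilde p_k$ and
$\tilde\eta=\prod\tilde q_k$ are functions. Together with $\tilde z$, a lift of $w$, and $t$, they embed
the germ of $\cX$ at $x$ in $\CC^5$. They satisfy
\begin{equation}
\label{eq:An}
\tilde\xi\tilde\eta=\zeta_1\cdots\zeta_\ell
\end{equation}
Extend the $f_k$ to functions on $\CC^5$. By flatness, \eqref{eq:An} is the equation of $\cX$.

Let $C$ be a contracted curve. The $d(p_k)$ add up to $0$. They are not all zero, because the bundles
of the $p_k$ generate the Picard group of $Y_e$. So there are $j\neq k$ with $d(p_j)<0$ and $d(q_k)<0$.
Then $\tilde p_j$ and $\tilde q_k$ vanish on $C$. By Lemma~\ref{lem:lift}(4), every singular point of
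$\cX_t$ therefore satisfies
\begin{equation}
\label{eq:node}
\tilde\xi=\tilde\eta=\zeta_j=\zeta_k=0\qquad\text{for some } j\neq k
\end{equation}
Now $\zeta_j-\zeta_k=t(f_k-f_j)$. If $s_j(x)\neq s_k(x)$, then $\zeta_j$ and $\zeta_k$ have no common zero
near $x$ with $t\neq0$. In particular, by (G3), no three of the $\zeta_i$ have one. If $s_j(x)=s_k(x)$,
then by (G2) the functions $\tilde\xi,\tilde\eta,\zeta_j,f_k-f_j,t$ are coordinates on $\CC^5$ centred at
$x$. For fixed small $t\neq0$, the functions $\tilde\xi,\tilde\eta,\zeta_j,\zeta_k$ are thus coordinates on
the slice. So~\eqref{eq:node} has exactly one solution, and it tends to $x$. At this point~\eqref{eq:An}
reads $\tilde\xi\tilde\eta=(\text{unit})\,\zeta_j\zeta_k$, which is an ODP.

A crepant resolution of an ODP is one of its two small resolutions. So the fibre $C$ is a smooth
rational curve with normal bundle $\cO(-1)\oplus\cO(-1)$. To find its class, let $j<k$. For $i\neq j,k$ we
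have $d(p_i)=0$, since $\zeta_i\neq0$ on $C$. Near $C$, the divisor of $\zeta_j$ is the sum of the strict
transforms of two planes, of degrees $1$ and $-1$ on $C$. The divisor of $\tilde p_j$ is part of this sum,
so $d(p_j)=-d(p_k)=\pm1$.

For small $t$, the curve $C$ lies in a neighbourhood of $\pi^{-1}(x)$ which retracts onto $\pi^{-1}(x)$. It
is therefore homologous there to a combination of $C_1,\dots,C_{\ell-1}$. As $p_i$ has degree
$\delta_{i,n}-\delta_{i,n+1}$ on $C_n$, this combination is $\pm(C_j+\dots+C_{k-1})$. The sign is positive by
Lemma~\ref{lem:lift}(3).
\end{proof}

\subsection{Near a \texorpdfstring{$0$}{0}-stratum}

\begin{pro}
\label{pro:vertex}
Let $F$ be a facet. For $t\neq0$, the fibre $\cX_t$ is smooth near $x=x^F$.
\end{pro}

\begin{proof}
By Lemmas~\ref{lem:vanishing} and~\ref{lem:lift}, the factors of Notation~\ref{nota:factors} lift near
$x$. We extend the bundle of $q_{ik}$ as the dual of the product of the other two extensions.
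Then~\eqref{eq:factor} becomes
\begin{equation}
\label{eq:lifted}
\tilde u_i\,\tilde p_{ik}\,\tilde q_{ik}=\tilde z-tf_{ik}\qquad\text{with}\quad f_{ik}\in\cO_{\cX,x}
\end{equation}
The $k$th unit segment of the base of $F_i$ is dual to a leg of $\Lambda_i$. This leg corresponds to a
curve $\Delta^e_n$ with $n\in L^F_i$, where $e$ is the edge of $F$ with the same inner normal as the base.
At a general point of this curve, $p_{ik}$ and $u_iq_{ik}$ define the two branches of $E$. So~\eqref{eq:KS}
and~\eqref{eq:sj} give
\begin{equation}
\label{eq:values}
f_{ik}|_{\Gamma^e}=s^e_n\qquad\text{and}\qquad f_{ik}(x)=\lambda_{F,i}
\end{equation}

By Lemma~\ref{lem:lift}(4), it is enough to show that there is no contracted curve near $x$. Suppose
that $C$ is one. We shall shrink the neighbourhood in finitely many ways that depend only on choices of
indices, so all the shrinking can be done before $C$ is chosen.

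\smallskip
\textsc{Step 1: only one summand has factors with zeros on $C$.}
By (G1) and~\eqref{eq:values}, $f_{ik}-f_{i'k'}$ has no zero near $x$ when $i\neq i'$. The
functions~\eqref{eq:lifted} are constant on $C$. Since $t\neq0$, those which vanish on $C$ all have the
same index $i$. After renumbering, the lifted factors of $F_2,\dots,F_r$ have no zeros on $C$. In
particular $d(D_{i,\nu})=0$ for all $i\neq1$ and all $\nu$. From now on we omit the index $1$ from $u_1$,
$p_{1k}$, $q_{1k}$ and $f_{1k}$.

\smallskip
\textsc{Step 2: two factors of that summand vanish on $C$.}
By Step~1 and~\eqref{eq:principal}, we have $\sum_\nu m_1(\nu)\,d(D_{1,\nu})=0$ for every integral affine
function $m_1$. Taking for $m_1$ the two coordinates of Notation~\ref{nota:factors} and the constant $1$,
we get
\[
d(u)=0\qquad\sum_kd(q_k)=0\qquad d(p_k)+d(q_k)=0
\]
The $d(q_k)$ are not all zero, for otherwise $d$ would vanish on the ample divisor of
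Lemma~\ref{lem:divisors}(1). So there are $j\neq k$ with $d(p_j)<0$ and $d(q_k)<0$, and $\tilde p_j$ and
$\tilde q_k$ vanish on $C$. In particular $\ell_1\geq2$, so $F_1$ has an apex.

\smallskip
\textsc{Step 3: comparing the two factorisations.}
Let $\cL$ be the dual of the bundle of $\tilde u$, and let $L=\cL|_Y$. The sections $\tilde p_j\tilde q_j$ and
$\tilde p_k\tilde q_k$ of $\cL$ both lift $z/u$. Hence
\[
\tilde p_k\tilde q_k-\tilde p_j\tilde q_j=t\theta
\]
for a section $\theta$ of $\cL$. By Step~2, $\theta$ vanishes on $C$. By~\eqref{eq:lifted}, we have
$\tilde u\theta=f_j-f_k$.

Take the monomials $h$ and $h_\alpha$ of Lemma~\ref{lem:monomials}. Lift them to sections $\tilde h$ and
$\tilde h_\alpha$ of $\cL$ by multiplying the lifted factors and lifting the isomorphisms of line bundles.
Each $\tilde h_\alpha$ vanishes on $C$ by Step~2, whereas $\tilde h$ has no zero on $C$ by Step~1. The quotient
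of $(\Pi_\star\cL)_x$ by $t$ embeds in $(\pi_\star L)_x$, which is generated by $h$ and the $h_\alpha$. By
Nakayama's lemma their lifts generate $(\Pi_\star\cL)_x$, so
\[
\theta=c\,\tilde h+\sum_\alpha c_\alpha\tilde h_\alpha\qquad\text{with}\quad c,c_\alpha\in\cO_{\cX,x}
\]
Multiply by $\tilde u$ and restrict the resulting functions to $\Gamma^e$, where $e$ is as in
Lemma~\ref{lem:monomials}. Since $uh=w$ and the $uh_\alpha$ vanish on $\Gamma^e$, we find
\[
(f_j-f_k)|_{\Gamma^e}=c|_{\Gamma^e}\cdot w
\]
By~\eqref{eq:values} and (G2), the left-hand side has a simple zero at $x$. So $c$ has no zero near $x$.
But then $\theta|_C=c\,\tilde h|_C$ is nonzero, a contradiction.
\end{proof}

\begin{rem}
The neighbourhood in Proposition~\ref{pro:vertex} depends on the disc. If two of the $\lambda_{F,i}$ approach
each other, a zero of some $s^e_j-s^e_k$ may approach $x^F$ and bring a node with it. This is why we pass to
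the Kuranishi space only at the end.
\end{rem}

\section{Proof of \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:nodes}}{the theorems}}
\label{sec:proof}

We first prove the statement over a disc, which is~\cite[Theorem~7.2]{CHP} with explicit conditions of
genericity.

\begin{thm}
\label{thm:disc}
In Setup~\ref{setup}, let $t\neq0$ be small. Then $\cY_t$ is smooth, and the singular points of $\cX_t$ are
ODPs. There is exactly one of them for each edge $e$, each pair $j<k$, and each zero $x\in\Gm\subset\Gamma^e$
of $s^e_j-s^e_k$, and it tends to $x$ as $t\to0$. The fibre over it is a smooth rational curve with normal
bundle $\cO(-1)\oplus\cO(-1)$ and class $C^e_j+\dots+C^e_{k-1}$.
\end{thm}

\begin{proof}
The smoothness of $\cY_t$ is part of Proposition~\ref{pro:smoothing}. Outside the curves $\Gamma^e$, the variety
$X$ is smooth, and hence so is the morphism $\cX\to\DD$. Propositions~\ref{pro:edge} and~\ref{pro:vertex}
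describe the singular points near all other points of $X$. Since $\cX\to\DD$ is proper, finitely many of these
neighbourhoods cover $\cX_t$ for all small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(1) is contained in Propositions~\ref{pro:T1} and~\ref{pro:smoothing}.

Let $\cY\to B$ be the Kuranishi family of $Y$, where $B$ is a ball, and let $\cX\to B$ be its blow-down. Let
$B^\circ$ be the set of $t$ for which $\cY_t$ is smooth and $\cX_t$ has at worst ODPs. Both conditions are Zariski
open in proper flat families. By Lemma~\ref{lem:generic}, Proposition~\ref{pro:smoothing} and
Theorem~\ref{thm:disc}, $B^\circ$ is not empty. So it is the complement of a proper closed analytic subset of $B$.

Let $t\in B^\circ$. By Lemma~\ref{lem:blowdown}, $\cX_t$ is a Fano \mbox{$3$-fold}, a deformation of $X$, and the
anticanonical model of $\cY_t$. Also $-K_{\cY_t}=\pi_t^\star(-K_{\cX_t})$ is nef and big. Being crepant, the resolution
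$\pi_t$ is an isomorphism over the smooth locus of $\cX_t$. Over each ODP it is a small resolution, whose fibre is a
smooth rational curve with normal bundle $\cO(-1)\oplus\cO(-1)$. This proves (2) and~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
The Milnor fibre $(x_1x_2-x_3x_4=c)/\mu_a$ of a qODP is homotopy equivalent to $S^3/\mu_a$. Its reduced rational
homology vanishes in degrees at most $2$. So the specialisation map $\rH_2(\cY_t;\QQ)\to\rH_2(Y;\QQ)$ is an isomorphism
for $t\in B^\circ$.

The number of exceptional curves and their classes in $\rH_2(Y;\QQ)$ are locally constant on $B^\circ$. Indeed, an ODP
deforms to at most one singular point. On the other hand, the normal bundle of the curve over it has no $\rH^1$, so
the curve deforms to all nearby fibres~\cite{Kod}. The deformed curve has anticanonical degree $0$ and is again
contracted.

Since $B^\circ$ is connected, we may compute on the disc of Theorem~\ref{thm:disc}. By Lemma~\ref{lem:generic}, the edge
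$e$ and the pair $j<k$ contribute $k_e-\varepsilon^e_{jk}$ curves of the stated class. The total is as claimed, because
\[
\sum_{j<k}\varepsilon^e_{jk}=\sum_a\binom{|L^F_a|}{2}+\sum_b\binom{|L^G_b|}{2}\qedhere
\]
\end{proof}

\end{document}
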